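\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pair}{\langle\cdot,\cdot\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
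\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmU}{Theorem U}
\newtheorem*{thmK}{Theorem K}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmR}{Theorem R}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Index formulae for Galois modules via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartel and de Smit proved a theorem on regulator constants of integral
representations of finite groups, and deduced from it index formulae for units,
higher $K$-groups and Mordell--Weil groups. We show that their theorem is a
single instance of the classical rule relating a Gram determinant to an index.
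The same rule gives the index formulae directly, together with a closed
expression for the constant in them in terms of the determinant of a sum of norm
elements.
\end{abstract}

\maketitle

\section{Introduction}

In a Galois extension $F/K$ of number fields, the units of the proper subfields
often generate a subgroup of finite index in $\cO_F^\times$, and the study of how
this index is tied to class numbers goes back to Dirichlet. Elementary abelian
Galois groups are treated by de Smit in \cite{dS}, and dihedral groups by Bartel
in \cite{Bar12}, where the history can also be found. In \cite{BS}, these two
authors proved a statement about arbitrary integral representations, Theorem~R
below. It yields such formulae for many more groups, and applies to $K$-groups
and to elliptic curves as well.

This note gives a shorter proof of that statement and of its consequences.
Theorems \ref{thm:G20}, U, K, E and R are all due to Bartel and de Smit. What we
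add is the proof, and closed expressions for the constants. We state the results
in order of increasing generality.

\begin{theorem}\label{thm:G20}
Let $F/K$ be a Galois extension of number fields whose group is the Frobenius
group $C_5\rtimes C_4$ of order $20$. Let $L_0$ be its quartic subextension, and
$L_1,\ldots,L_4$ any four of its five quintic subextensions. Suppose that the
elliptic curve $E/K$ has finite Tate--Shafarevich group over every intermediate
field, and write $C(E/-)$ for the Tamagawa product of \S\ref{sec:ell}. Then
\[
\frac{C(E/F)|\Sha(E/F)|\,\bigl(C(E/K)|\Sha(E/K)|\bigr)^4}
{\prod_{i=0}^4C(E/L_i)|\Sha(E/L_i)|}
=5^x\,\frac{[E(F):\sum_{i=0}^4E(L_i)]^2}{|\ker f|^2},
\]
where $x=7\rk E(K)-\rk E(L_0)-3\rk E(L_1)$, and $f$ is the sum map from
$\bigoplus_iE(L_i)/E(K)$ to $E(F)/E(K)$.
\end{theorem}

The method of \cite{BS} is to compare a map $\phi$ of permutation modules with
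its transpose. By \cite[Theorem 3.2]{Bar12}, a regulator constant is the
\emph{quotient} of the orders of two cokernels, one attached to each map. The
snake lemma accounts for torsion, and \cite[Proposition 3.2]{BS} shows that the
\emph{product} of the two orders depends only on the rational representation.
Eliminating the transpose gives Theorem~R. To reach the index formulae, one
applies this to two auxiliary maps and uses the snake lemma again. The constants
are then found by computing cokernels on a lattice in each irreducible
representation. The later treatments of regulator constants in
\cite[\S3]{DGKM}, \cite{BP} and \cite{Cap} also work with a map and its
transpose, and we know of no other proof of Theorem~R.

Our observation is that no second map is needed. The quantity in Theorem~R is, as
it stands, the factor by which one linear map of rational vector spaces
multiplies Gram determinants. For the index formulae, we apply the same
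observation to the map $f$ itself.

\begin{assumption}\label{ass}
In Theorems U, K and E, the extension $F/K$ of number fields is Galois with group
$G$, and $\cU$ is a set of subgroups of $G$ such that
\[
W=\bigoplus_{H\in\cU}W^H\quad\text{for every $\Q[G]$-module $W$ with $W^G=0$.}
\]
\end{assumption}

This is equivalent to the general hypothesis of \cite{BS} (Remark
\ref{rem:equiv}). The three families listed there, namely elementary abelian
groups, the groups $C_p\rtimes C_m$ and Heisenberg groups, are discussed in
\S\ref{sec:examples}.

All modules are finitely generated, and $M_\Q$ stands for $M\otimes_\Z\Q$. For
$H\leq G$, let $N_H=\sum_{h\in H}h$, and put
\[
\nu=\sum_{H\in\cU}N_H\in\Z[G],\qquad
\gamma=\frac{\prod_{H\in\cU}|H|}{|G|^{|\cU|-1}}.
\]
For a $\Q[G]$-module $V$, define
\begin{equation}\label{eq:alpha}
\alpha(V)=\gamma^{-\dim V^G}\cdot\det\bigl(\nu\mid V/V^G\bigr)^{-1}.
\end{equation}
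We will see that the determinant is positive. So $\alpha$, being multiplicative
in direct sums, is a homomorphism from the Grothendieck group of $\Q[G]$-modules
to $\Q_{>0}$. For a $\Z[G]$-module $M$, let
\[
f_M\colon\bigoplus_{H\in\cU}M^H/M^G\longrightarrow M/M^G
\]
be the sum map, and put
\[
I(M)=\frac{|\coker f_M|}{|\ker f_M|}
=\frac{[M:\sum_{H\in\cU}M^H]}{|\ker f_M|}.
\]

\begin{thmU}
Let $S$ be a finite $G$-stable set of places of $F$ that includes the infinite
ones, let $M=\cO_{F,S}^\times$, and write $h_S$ for $S$-class numbers. Then
\[
\frac{h_S(F)h_S(K)^{|\cU|-1}}{\prod_{H\in\cU}h_S(F^H)}
=\Bigl(\alpha(M_\Q)\cdot\gamma\cdot\prod_{\fp}\beta(D_\fp)\Bigr)^{1/2}I(M).
\]
Here $\fp$ runs over the places of $K$ below $S$, the group $D_\fp$ is a
decomposition group at $\fp$, and
\[
\beta(D)=|D|^{|\cU|-1}\prod_{H\in\cU}\ \prod_{g\in H\backslash G/D}
|H\cap gDg^{-1}|^{-1}.
\]
\end{thmU}

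\begin{thmK}
Let $n\geq2$. For an odd prime $\ell$ and a number field $L$, write
$M_\ell(L)=K_{2n-1}(\cO_L)\otimes\Z_\ell$, and let $f_\ell$ be the sum map from
$\bigoplus_{H\in\cU}M_\ell(F^H)/M_\ell(K)$ to $M_\ell(F)/M_\ell(K)$. Then, up to
an integer power of $2$,
\[
\frac{|K_{2n-2}(\cO_F)|\,|K_{2n-2}(\cO_K)|^{|\cU|-1}}
{\prod_{H\in\cU}|K_{2n-2}(\cO_{F^H})|}
=\alpha\bigl(K_{2n-1}(\cO_F)_\Q\bigr)^{1/2}
\prod_{\ell\neq2}\frac{|\coker f_\ell|}{|\ker f_\ell|}.
\]
\end{thmK}

\begin{thmE}
Let $E/K$ be an elliptic curve such that $\Sha(E/F^H)$ is finite for every
$H\leq G$. Then
\[
\frac{C(E/F)|\Sha(E/F)|\,\bigl(C(E/K)|\Sha(E/K)|\bigr)^{|\cU|-1}}
{\prod_{H\in\cU}C(E/F^H)|\Sha(E/F^H)|}
=\alpha(E(F)_\Q)\,I(E(F))^2.
\]
\end{thmE}

\begin{remark}
The unconditional version of Theorem~E given in \cite{BS} follows in the same
way; see Remark \ref{rem:uncond}.
\end{remark}

The general result concerns the regulator constants $\cC_\Theta(M)$ of
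T.~and V.~Dokchitser \cite{DD09,DD10}, whose definition is recalled in
\S\ref{sec:arith}. We abbreviate $\Hom_G(-,M)$ to $(-,M)$.

\begin{thmR}
Let $G$ be any finite group, and let
\[
\phi\colon P_1=\bigoplus_i\Z[G/H_i]\longrightarrow P_2=\bigoplus_j\Z[G/H_j']
\]
be an injective $G$-map with finite cokernel. Put $\Theta=\sum_iH_i-\sum_jH_j'$.
For a finitely generated $\Z[G]$-module $M$, the number
\begin{equation}\label{eq:R}
\cC_\Theta(M)\cdot\frac{|\coker(\phi,M)|^2}{|\ker(\phi,M)|^2}\cdot
\frac{|(P_2,M)_\tors|^2}{|(P_1,M)_\tors|^2}
\end{equation}
is determined by $\phi$ and the isomorphism class of the $\Q[G]$-module $M_\Q$.
\end{thmR}

The one tool in the proof, Lemma \ref{lem:gram}, is classical linear algebra. The
ratio of the orders of cokernel and kernel, and the device of dividing a Gram
determinant by the square of an index, are used by Tate \cite{Tat66,Tat84}. They
were brought to bear on Brauer relations by Kani \cite{Kan}. The closest
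precedent we know is \cite[\S2.3]{Bar14}, where a form of the lemma is applied to
a map between two $G$-modules in order to compare their regulator constants. We
apply it to $(\phi,M)$ and to $f_M$ instead. Absorbing the torsion into the
regulator constant, as we do in \eqref{eq:Delta}, is the convention of Caputo
\cite{Cap}. Norm elements were used in connection with class number relations by
Walter \cite{Wal}.

In \S\ref{sec:arith} we fix notation and collect the arithmetic input. This
consists of the known compatibilities of special value formulae with Artin
formalism, which we quote, just as \cite{BS} does. They involve no indices, and
Theorem~R does not depend on them. Theorem~R is proved in \S\ref{sec:gram}, using
only the first two definitions of \S\ref{sec:arith}. Theorems U, K and E are
proved in \S\ref{sec:index}, and Theorem \ref{thm:G20} in \S\ref{sec:examples}.

\section{Brauer relations and arithmetic regulators}\label{sec:arith}

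\begin{definition}
Let $A$ be a finitely generated abelian group, and $\overline A=A/A_\tors$. A
\emph{pairing} on $A$ is a bilinear map $\pair\colon A\times A\to\C$ whose
determinant on a basis of $\overline A$ is non-zero. It extends uniquely to
$A_\Q$. We put
\[
\delta(A)=\frac{\det(\pair\mid\overline A)}{|A_\tors|^2}.
\]
This is multiplicative in orthogonal direct sums.
\end{definition}

\begin{definition}
A formal sum $\Theta=\sum_Hn_HH$ of subgroups of a finite group $G$ is a
\emph{Brauer relation} if $\sum_Hn_H\Q[G/H]$ is zero as a virtual representation.
Let $M$ be a $\Z[G]$-module with a $G$-invariant pairing $\pair$. We always equip
$M^H$ with the pairing $\frac1{|H|}\pair$. It is non-degenerate because $M_\Q$ is
the orthogonal sum of $M_\Q^H$ and the kernel of $N_H$. The \emph{regulator
constant} of $M$ is
\[
\cC_\Theta(M)=\prod_H\det\Bigl(\tfrac1{|H|}\pair\Bigm|\overline{M^H}\Bigr)^{n_H},
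\]
and we put
\begin{equation}\label{eq:Delta}
\Delta_\Theta(M)=\prod_H\delta(M^H)^{n_H}
=\cC_\Theta(M)\prod_H|(M^H)_\tors|^{-2n_H}.
\end{equation}
\end{definition}

The choice of pairing does not affect these numbers \cite[Theorem 2.17]{DD09}.
This will be reproved in Remark \ref{rem:value}. By Frobenius reciprocity,
$\Theta$ is a Brauer relation if and only if $\sum_Hn_H\dim V^H=0$ for every
$\Q[G]$-module $V$. In particular, $\sum_Hn_H=0$.

In the rest of this section, $F/K$ is a Galois extension of number fields with
group $G$, and $\Theta=\sum_Hn_HH$ is any Brauer relation. We evaluate
$\Delta_\Theta$ on three Galois modules.

\subsection{Units}
Let $M=\cO_{F,S}^\times$, with $S$ as in Theorem~U. Write $\Reg_S$ for
$S$-regulators and $w$ for numbers of roots of unity. The leading coefficient at
$0$ of the $S$-zeta function of a number field is $-h_S\Reg_S/w$
\cite[Chapter I, Corollaire 2.2]{Tat84}. So Artin formalism gives Brauer's
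relation \cite{Bra}
\[
\prod_H\Bigl(\frac{h_S(F^H)\Reg_S(F^H)}{w(F^H)}\Bigr)^{n_H}=1.
\]
The following computation is a variant of \cite[Proposition 2.15]{Bar12}. Using
normalised absolute values, set
$\langle u,u'\rangle=\sum_{\fP\in S}\log\|u\|_\fP\log\|u'\|_\fP$. Let $v$ run
over the places of $F^H$ below $S$, and let $d_v$ be the local degree of $F/F^H$
at $v$. There are $|H|/d_v$ places $\fP$ above $v$, and for $u\in M^H$ each of
them has $\log\|u\|_\fP=d_v\log\|u\|_v$. On $M^H$ we therefore have
\[
\tfrac1{|H|}\langle u,u'\rangle=\sum_vd_v\log\|u\|_v\log\|u'\|_v.
\]
For a basis $(u_i)$ of $\overline{M^H}$, every maximal minor of
$(\log\|u_i\|_v)_{i,v}$ equals $\pm\Reg_S(F^H)$. By the Cauchy--Binet formula,
\[
\delta(M^H)=\frac{\Reg_S(F^H)^2}{w(F^H)^2}\cdot\sum_v\frac1{d_v}\cdot\prod_vd_v
=\frac{\Reg_S(F^H)^2}{w(F^H)^2}\cdot\frac{|S|}{|H|}\cdot\prod_vd_v.
\]
The places $v$ above a place $\fp$ of $K$ correspond to the double cosets
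$HgD_\fp$, with $d_v=|H\cap gD_\fp g^{-1}|$. Since $\sum_Hn_H=0$, we obtain
\begin{equation}\label{eq:units}
\Delta_\Theta(M)=\prod_H\Bigl(\frac1{|H|\,h_S(F^H)^2}
\prod_\fp\prod_{g\in H\backslash G/D_\fp}|H\cap gD_\fp g^{-1}|\Bigr)^{n_H}.
\end{equation}

\subsection{Higher $K$-groups}\label{sec:K}
Let $n\geq2$. For a number field $L$, the group $K_{2n-1}(\cO_L)$ is finitely
generated and $K_{2n-2}(\cO_L)$ is finite. We quote three further results.
\begin{enumerate}
\item[(i)] There is a homomorphism $B\colon K_{2n-1}(\C)\to\R$, multiplied by
$(-1)^{n-1}$ under complex conjugation, with the following property. Let $\sigma$
run over one embedding of $L$ for each complex place and, if $n$ is odd, for each
real place. Then $u\mapsto(B(\sigma u))_\sigma$ embeds
$\overline{K_{2n-1}(\cO_L)}$ as a full lattice \cite{Bor,BG}. Its covolume is the
Borel regulator $\Reg_n(L)$.
\item[(ii)] The natural map $K_{2n-1}(\cO_{F^H})\to K_{2n-1}(\cO_F)^H$ becomes an
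isomorphism on tensoring with $\Z_\ell$, for every odd prime $\ell$. See
\cite[Proposition 2.9]{Kol}, together with the norm residue theorem \cite{Voe}.
\item[(iii)] By Burns's theorem on Artin formalism \cite{Bur}, the product
\[
\prod_H\Bigl(\frac{\Reg_n(F^H)\,|K_{2n-2}(\cO_{F^H})|}
{|K_{2n-1}(\cO_{F^H})_\tors|}\Bigr)^{n_H}
\]
is an integer power of $2$.
\end{enumerate}
On $M=K_{2n-1}(\cO_F)$, set
$\langle u,u'\rangle=\sum_\sigma B(\sigma u)B(\sigma u')$, where $\sigma$ now
runs over all embeddings $F\to\C$. The pull-back of $\frac1{|H|}\pair$ to
$K_{2n-1}(\cO_{F^H})$ is the same sum over the embeddings of $F^H$. It counts
each of the $r_2(F^H)$ complex places twice, so its determinant is
$2^{r_2(F^H)}\Reg_n(F^H)^2$. By (ii), replacing $K_{2n-1}(\cO_{F^H})$ with $M^H$
changes $\delta$ by an integer power of $4$. Moreover $\sum_Hn_Hr_2(F^H)=0$,
because $r_2(F^H)=\dim V^H$ for the $(-1)$-eigenspace $V$ of complex conjugation
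on $\Q[\Hom(F,\C)]$. Hence (iii) gives
\begin{equation}\label{eq:K}
\Delta_\Theta(M)=4^k\prod_H|K_{2n-2}(\cO_{F^H})|^{-2n_H}
\quad\text{for some }k\in\Z.
\end{equation}

\subsection{Mordell--Weil groups}\label{sec:ell}
Let $E/K$ be an elliptic curve, and fix a non-zero invariant differential
$\omega$ on it. For a finite extension $L/K$, put
$C(E/L)=\prod_vc_v\|\omega/\omega_v^\circ\|_v$. Here $v$ runs over the finite
places of $L$, with Tamagawa numbers $c_v$ and N\'eron differentials
$\omega_v^\circ$. The Birch--Swinnerton-Dyer quotient is invariant under Weil
restriction \cite{Mil72} and under isogeny \cite[Theorem I.7.3]{Mil06}. As
explained in \cite[\S2]{DD10} and \cite{Bar10}, it follows that
\begin{equation}\label{eq:bsd}
\prod_H\Bigl(\frac{C(E/F^H)\Reg(E/F^H)|\Sha(E/F^H)|}
{|E(F^H)_\tors|^2}\Bigr)^{n_H}=1
\end{equation}
whenever the groups $\Sha(E/F^H)$ are finite. Give $M=E(F)$ the N\'eron--Tate
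pairing over $F$. Then $M^H=E(F^H)$ carries the N\'eron--Tate pairing over $F^H$,
so $\delta(M^H)=\Reg(E/F^H)/|E(F^H)_\tors|^2$, and
\begin{equation}\label{eq:ell}
\Delta_\Theta(M)=\prod_H\bigl(C(E/F^H)|\Sha(E/F^H)|\bigr)^{-n_H}.
\end{equation}

\section{Regulator constants as Gram determinants}\label{sec:gram}

\begin{notation}
For a tuple $\ba=(a_1,\ldots,a_r)$ in a group with a pairing, $\Z\ba$ is the
subgroup it generates, and $\Gram(\ba)=\det(\langle a_i,a_j\rangle)$. For a
homomorphism $t$ with finite kernel and cokernel, $q(t)=|\coker t|/|\ker t|$.
\end{notation}

\begin{lemma}\label{lem:gram}
Let $A$ and $B$ be finitely generated abelian groups with pairings. If a tuple
$\ba$ in $A$ maps to a basis of $A_\Q$, then
\begin{equation}\label{eq:index}
\Gram(\ba)=\delta(A)\,[A:\Z\ba]^2.
\end{equation}
If $t\colon A\to B$ has finite kernel and cokernel, then for every basis $\be$ of
$A_\Q$,
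\begin{equation}\label{eq:gram}
\frac{\delta(B)}{\delta(A)}\,q(t)^2=\frac{\Gram(t\be)}{\Gram(\be)}.
\end{equation}
\end{lemma}

\begin{proof}
The group $\Z\ba$ is torsion-free, so it meets every finite subgroup of $A$
trivially. Applied to $A_\tors$, this shows that $[A:\Z\ba]=|A_\tors||\det X|$,
where the matrix $X$ expresses $\ba$ in a basis of $\overline A$. This gives
\eqref{eq:index}. Applied to $\ker t$, it shows that
\[
[B:t\Z\ba]=[B:tA]\,[tA:t\Z\ba]=q(t)\,[A:\Z\ba].
\]
So \eqref{eq:index} for $\ba$ and for $t\ba$ gives \eqref{eq:gram} with
$\be=\ba$. A change of basis multiplies $\Gram(t\be)$ and $\Gram(\be)$ by the
same factor.
\end{proof}

\begin{proof}[Proof of Theorem R]
Fix a $\Q[G]$-module $V$ with a $G$-invariant pairing, and use this pairing for
every $M$ with $M_\Q\cong V$. Regard
\[
B=(P_1,M)=\bigoplus_iM^{H_i}\qquad\text{and}\qquad
A=(P_2,M)=\bigoplus_jM^{H_j'}
\]
as orthogonal sums. The map $t=(\phi,M)\colon A\to B$ has finite kernel and
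cokernel, since $t_\Q=(\phi,V)$ is bijective. By the definitions, the number
\eqref{eq:R} is the left-hand side of \eqref{eq:gram}. The right-hand side
involves only the linear map $(\phi,V)\colon(P_2,V)\to(P_1,V)$ and the pairings
on these two spaces, none of which depends on $M$.
\end{proof}

\begin{remark}\label{rem:value}
To evaluate the constant, suppose in Lemma \ref{lem:gram} that $t_\Q$ has an
adjoint $t^*\colon B_\Q\to A_\Q$, so that
$\langle ta,b\rangle=\langle a,t^*b\rangle$. Then
\begin{equation}\label{eq:adjoint}
\frac{\Gram(t\be)}{\Gram(\be)}
=\frac{\det(\langle e_i,t^*te_j\rangle)}{\det(\langle e_i,e_j\rangle)}
=\det(t^*t)=\det(tt^*).
\end{equation}
In Theorem~R, write $P_k=\Z[X_k]$ for $G$-sets $X_k$. Then $(P_k,V)$ is the space
of equivariant maps $X_k\to V$, and its pairing is
$\langle a,b\rangle=\frac1{|G|}\sum_{x\in X_k}\langle a(x),b(x)\rangle$. From
this expression, the adjoint of $(\phi,V)$ is $(\phi^\tr,V)$, where $\phi^\tr$ is
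the transpose of $\phi$ in the bases $X_1$ and $X_2$. So \eqref{eq:R} equals the
determinant of $(\phi\phi^\tr,V)$ on $(P_2,V)$. This does not involve the
pairing, and every Brauer relation comes from some $\phi$, so $\cC_\Theta(M)$ is
independent of the pairing. The same adjointness is used in
\cite[\S3]{Bar12}, \cite[\S3]{DGKM} and \cite{BP}.
\end{remark}

\section{The index of the sum of fixed submodules}\label{sec:index}

For a set $\cU$ of subgroups of a finite group $G$, we now take
\[
\Theta=\sum_Hn_HH=1+(|\cU|-1)G-\sum_{H\in\cU}H,
\]
so that $\gamma=\prod_H|H|^{-n_H}$. Under Assumption \ref{ass}, the sum map
$\bigoplus_{H\in\cU}V^H/V^G\to V/V^G$ is bijective for every $\Q[G]$-module $V$.
Hence $f_M$ always has finite cokernel, and a count of dimensions shows that
$\Theta$ is a Brauer relation. These two facts are all that we need.

\begin{proposition}\label{prop:index}
Suppose that $\Theta$ is a Brauer relation, and let $M$ be a $\Z[G]$-module for
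which $\coker f_M$ is finite. Put $V=M_\Q$. Then $\ker f_M$ is finite,
$\det(\nu\mid V/V^G)$ is positive, and
\[
\Delta_\Theta(M)^{-1}=\alpha(V)\,I(M)^2.
\]
\end{proposition}

\begin{proof}
Since $\sum_Hn_H\dim V^H=0$, the source and target of $f_M$ have the same rank,
so $\ker f_M$ is finite. Choose a positive definite $G$-invariant pairing on $V$.
Put $r=\dim V^G$, and let $W$ be the kernel of $N_G$ on $V$, so that $V$ is the
orthogonal sum of $V^G$ and $W$. For $H\leq G$, identify $(M^H/M^G)_\Q$ with
$W^H$, and give it the pairing $\frac1{|H|}\pair$.

Choose tuples $\bb$ in $M^G$ and $\ba$ in $M^H$ that map to bases of $V^G$ and of
$W^H$. They are orthogonal to each other, and $M^G\cap(\Z\bb+\Z\ba)=\Z\bb$, so
\[
[M^H:\Z\bb+\Z\ba]=[M^G:\Z\bb]\,[M^H/M^G:\Z\ba].
\]
By \eqref{eq:index}, we get
\[
\delta(M^H)=[G:H]^r\,\delta(M^G)\,\delta(M^H/M^G),
\]
where the first factor comes from the different scalings of the pairings on $M^H$
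and on $M^G$. Raise this to the power $n_H$ and multiply over $H$. Since
$\sum_Hn_H=0$, the result is
\[
\Delta_\Theta(M)=\gamma^r\,
\frac{\delta(M/M^G)}{\delta\bigl(\bigoplus_{H\in\cU}M^H/M^G\bigr)}.
\]

Now apply Lemma \ref{lem:gram} to $f=f_M$. For $x\in W^H$ and $y\in W$, we have
$\langle x,y\rangle=\frac1{|H|}\langle x,N_Hy\rangle$. So the adjoint of $f_\Q$
is $f^*\colon y\mapsto(N_Hy)_{H\in\cU}$, and $ff^*=\nu$. Equations
\eqref{eq:gram} and \eqref{eq:adjoint} give
\[
\Delta_\Theta(M)\,I(M)^2=\gamma^r\det(\nu\mid W).
\]
The left-hand side is positive, and the right-hand side is $\alpha(V)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorems U, K and E]
Substitute \eqref{eq:units}, \eqref{eq:K} and \eqref{eq:ell}, respectively, into
Proposition \ref{prop:index}, and take square roots in the first two cases. For
Theorem~K, note that \S\ref{sec:K}(ii) identifies $f_\ell$ with
$f_M\otimes\Z_\ell$, where $M=K_{2n-1}(\cO_F)$. So the product over $\ell\neq2$
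is the odd part of $I(M)$.
\end{proof}

\begin{remark}\label{rem:equiv}
The hypothesis in \cite[\S4]{BS} is that the map
\[
\phi\colon\Z[G]\oplus\Z^{\cU}\longrightarrow\Z\oplus\bigoplus_{H\in\cU}\Z[G/H]
\]
is injective with finite cokernel. Here $\phi$ sends $g\in G$ to $(1,(gH)_H)$,
and sends the basis vector indexed by $H$ to the sum of the elements of $G/H$. By
semisimplicity, the hypothesis says that $(\phi,W)$ is bijective for every
irreducible $\Q[G]$-module $W$. For the trivial module, $(\phi,W)$ is
$(m,(m_H)_H)\mapsto(m+\sum_Hm_H,([G:H]m_H)_H)$, which is always bijective. For
the others, it is the sum map $\bigoplus_HW^H\to W$. Thus the hypothesis is
equivalent to Assumption \ref{ass}.
\end{remark}

\begin{remark}\label{rem:uncond}
Write $\Theta=\sum_iH_i-\sum_jH_j'$. Let $\psi$ be a $K$-isogeny from the product
of the Weil restrictions of $E$ from the fields $F^{H_i}$ to the corresponding
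product for the fields $F^{H_j'}$. Let $\kappa$ and $\kappa^t$ be the kernels of
$\psi$ and of its dual on the divisible parts of the Tate--Shafarevich groups,
and let $\Sha_0$ be the quotient of $\Sha$ by its divisible part. By
\cite[Theorem 4.3]{DD10} (see also \cite[\S4]{Bar10}), equation \eqref{eq:bsd}
holds unconditionally once each $|\Sha|$ is replaced by
$\prod_{\ell\mid|G|}|\Sha_0[\ell^\infty]|$, and its right-hand side by
$|\kappa^t|/|\kappa|$. (In \cite{DD10}, $\ell$ runs over the prime divisors of
$\deg\psi$. This makes no difference: if $\ell\nmid\deg\psi$ or $\ell\nmid|G|$,
then there is an isogeny of degree prime to $\ell$, and the $\ell$-parts cancel.)
Theorem~E therefore holds with no finiteness hypothesis if we make the same
replacement of $|\Sha|$ and multiply its right-hand side by
$|\kappa^t|/|\kappa|$.
\end{remark}

\section{Examples}\label{sec:examples}

Assumption \ref{ass} can be checked on the non-trivial irreducible complex
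representations $W$ of $G$. We do this for the three families of \cite{BS}.

\begin{example}
Let $G$ be elementary abelian of order $p^d$, and let $\cU$ be the set of
subgroups of index $p$. A non-trivial character is trivial on exactly one member
of $\cU$. So Assumption \ref{ass} holds, and $\nu$ acts on $V/V^G$ as $p^{d-1}$.
Since $\gamma^{-1}=p^{|\cU|-d}$, we get $\alpha(V)=p^x$ with
\[
x=(|\cU|-d)\dim V^G-(d-1)\dim(V/V^G).
\]
\end{example}

\begin{example}\label{ex:frob}
Let $G=C_p\rtimes C_m$, with $C_p=\langle t\rangle$ and
$1\neq C_m\leq\F_p^\times$. The subgroups of order $m$ are the
$H_a=t^aC_mt^{-a}$ for $a\in\F_p$. Let $\cU$ consist of $C_p$ and of the $H_a$
with $a$ in any $m$-element set $A$. A non-trivial character of $G/C_p$ is
trivial on $C_p$ and on no $H_a$. Every other non-trivial irreducible $W$ has a
basis $(e_h)_{h\in C_m}$ that $C_m$ permutes regularly, with $te_h=\zeta^he_h$
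for some primitive $p$-th root of unity $\zeta$. Then $W^{C_p}=0$, and $W^{H_a}$
is spanned by $\sum_h\zeta^{ah}e_h$. By a theorem of Chebotarev (see \cite{SL}),
every minor of the matrix $(\zeta^{ij})_{i,j\in\F_p}$ is non-zero. So these
vectors, for $a\in A$, form a basis of $W$, and Assumption \ref{ass} holds.
\end{example}

\begin{example}
Let $G$ be the Heisenberg group of order $p^3$, with $p$ odd, and let $Z$ be its
centre. Let $\cU$ consist of one of the $p+1$ subgroups of order $p^2$, say $N$,
and of pairwise non-conjugate subgroups $H_1,\ldots,H_p$ of order $p$ not
contained in $N$. Then $N,ZH_1,\ldots,ZH_p$ are all the subgroups of order $p^2$,
so a non-trivial linear character is trivial on exactly one member of $\cU$. The
remaining irreducible representations are Galois conjugate, so it suffices to
consider one of them, $W$. It has dimension $p$, and its character vanishes
outside $Z$. Hence $W^N=0$, and each $W^{H_i}$ is a line. The $G$-translates of
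this line span $W$, and they are the lines fixed by the conjugates of $H_i$. We
can therefore replace $H_1,\ldots,H_p$ in turn by conjugates so as to make the
$p$ lines independent. Assumption \ref{ass} then holds.
\end{example}

\begin{remark}
It is noted in \cite[\S4]{BS} that the choice of conjugates may matter, and for
Heisenberg groups it does. Realise $W$ as the space of functions on $\F_p$, with
generators of $G$ acting by $(xu)(s)=u(s+1)$, $(yu)(s)=\zeta^su(s)$ and
$zu=\zeta u$. Take $N=\langle y,z\rangle$ and the subgroups
$\langle z^{-a}y^{-2a}x\rangle$ for $a\in\F_p$. These fix the functions
$s\mapsto\zeta^{as^2}$, which are all even and so do not span $W$. For this
choice, $f_M$ has infinite kernel and cokernel whenever $W$ occurs in
$M\otimes\C$. However, $\Theta$ depends only on conjugacy classes, so it is a
Brauer relation for every choice. By Proposition \ref{prop:index}, the formulae
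of Theorems U, K and E thus hold for every choice of conjugates, whenever the
index in them is finite.
\end{remark}

Finally, we compute $\alpha$ for the group of order $20$. In \cite[\S5]{BS} this
takes a cokernel computation on a lattice of rank $16$.

\begin{proof}[Proof of Theorem \ref{thm:G20}]
We are in Example \ref{ex:frob} with $p=5$ and $m=4$, and
$\gamma^{-1}=20^4/(5\cdot4^4)=5^3$. For a $\Q[G]$-module $V$, we have
\[
V/V^G\cong V^{C_5}/V^G\oplus V/V^{C_5}.
\]
On the first summand, $\nu$ acts as $N_{C_5}=5$. On the second, $N_{C_5}$ acts as
$0$, and hence so does $N_G$. Since $G$ is partitioned by $C_5$ and the five
subgroups $H_a$, we have $N_{C_5}+\sum_{a\in\F_5}N_{H_a}=5+N_G$. So on the second
summand $\nu=5-N_{H'}$, where $H'$ is the subgroup of order $4$ that is missing
from $\cU$. This summand consists of $\dim V^{C_4}-\dim V^G$ copies of the
$4$-dimensional irreducible representation. On each copy $H'$ fixes a line, so
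$\nu$ has eigenvalues $5,5,5,1$. Therefore $\alpha(V)=5^x$ with
\begin{align*}
x&=3\dim V^G-(\dim V^{C_5}-\dim V^G)-3(\dim V^{C_4}-\dim V^G)\\
&=7\dim V^G-\dim V^{C_5}-3\dim V^{C_4}.
\end{align*}
Now apply Theorem~E, with $V=E(F)_\Q$.
\end{proof}

\end{document}
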